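\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\score}{score}

\title{On the complexity of counting Fibonacci and Mersenne partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

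\begin{abstract}
Pak conjectured that the partitions of $N$ into Fibonacci numbers, or into numbers of the form $2^k-1$, can be counted in time polynomial in $\log N$. We show that both can be counted in time $\exp(O(\sqrt{\log N}\log\log N))$. Our algorithm allows weights on the multiplicities of the parts. For Fibonacci numbers, we show that this weighted problem is NP-hard, and that the exponent $1/2$ is optimal for it under the Exponential Time Hypothesis. The conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A$ be a set of positive integers. The number of partitions of $N$ with parts in $A$, repetitions allowed, is
\[
p_A(N)=[x^N]\prod_{a\in A}\frac1{1-x^a}.
\]
Suppose that the elements of $A$ grow exponentially. Then $p_A(N)$ has only $O(\log^2N)$ digits. Expanding the product computes it in time $N^{1+o(1)}$, which is exponential in the length of both the input and the output.

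Following Wilf~\cite{Wilf}, one can judge a formula by the time needed to evaluate it. In the terminology of Pak's survey~\cite{Pak}, a sequence has a \emph{Wilfian formula of type} (W3) if its $N$th term can be computed in time polynomial in $\log N$. It has one of \emph{type} (W4) if this can be done in time $N^{o(1)}$. Binary partitions have a formula of type (W3). Pak conjectured the same for partitions into Fibonacci numbers and for partitions into the Mersenne numbers $2^k-1$ (also called \emph{$s$-partitions}).

This paper is devoted to these two cases. Throughout, $(a_k)_{k\ge0}$ is either the Fibonacci sequence $F_0=0$, $F_1=F_2=1,\dots$ or the Mersenne sequence $a_k=2^k-1$. We work in the following generality.

\begin{definition}[\emph{Weighted partition problem}]
The input consists of integers $L\ge6$, $\nu\ge1$, $0\le N<a_L$ and polynomials $P_1,\dots,P_L\in\ZZ[z]$. The output is
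\begin{equation}\label{eq:problem}
[x^N]\prod_{k=1}^L\frac{P_k(x^{a_k})}{(1-x^{a_k})^\nu}.
\end{equation}
We denote by $D$ a common upper bound for $\nu$, the degrees of the $P_k$, and the bit lengths of their coefficients.
\end{definition}

Thus using the part $a_k$ exactly $c$ times carries the \emph{weight} $[z^c]\,P_k(z)(1-z)^{-\nu}$. For instance, one can forbid some parts, allow others at most once, and let the rest come in several colors.

Our main result is the following.

\begin{theorem}\label{th:main}
For both sequences, the weighted partition problem can be solved deterministically in time $(DL)^{O(\sqrt L)}$.
\end{theorem}

Take $L=O(\log N)$, $\nu=1$ and $P_k=1$, except that $P_1=1-z$ in the Fibonacci case, where $F_1=F_2$. We obtain:

\begin{corollary}\label{cor:main}
The partitions of $N$ into Fibonacci numbers, and those into Mersenne numbers, can be counted in time
\[
\exp\bigl(O(\sqrt{\log N}\,\log\log N)\bigr).
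\]
In particular, both sequences have Wilfian formulas of type \textup{(W4)}.
\end{corollary}

We know of no earlier algorithm of type (W4) for either sequence. Our second result shows that the square root in Theorem~\ref{th:main} cannot be avoided.

\begin{theorem}\label{th:lower}
For the Fibonacci sequence, the weighted partition problem is NP-hard under polynomial-time Turing reductions, even if all weights are nonnegative and $D\le L^6$. Under the Exponential Time Hypothesis, these instances cannot be solved in time $2^{o(\sqrt L)}$.
\end{theorem}

Under that hypothesis, the complexity of the weighted Fibonacci problem with $D\le L^6$ is therefore $\exp(L^{1/2+o(1)})$.

\begin{remark}
These results fall short of deciding Pak's conjecture. Corollary~\ref{cor:main} gives type (W4), not (W3), and the reduction behind Theorem~\ref{th:lower} uses the weights in an essential way. What Theorem~\ref{th:lower} refutes, unless $\mathrm P=\mathrm{NP}$, is the weighted form of the conjecture for Fibonacci numbers. That form does hold for binary partitions; see Remark~\ref{rem:binary}.
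\end{remark}

The proof of Theorem~\ref{th:main}, completed in Section~\ref{sec:proof-main}, has two main ingredients:
\begin{itemize}
\item a formula for the desired coefficient as an alternating sum over sequences of \emph{folds}, each of which reduces all parts modulo one of them, see Section~\ref{sec:fold};
\item a way to add up these $2^L$ terms while branching only at folds of length greater than $\sqrt L$, see Section~\ref{sec:packed}.
\end{itemize}
We prove Theorem~\ref{th:lower} in two stages. In Section~\ref{sec:words}, we encode graph coloring by palindromes in a partial word. In Section~\ref{sec:proof-lower}, we detect these palindromes by the poles of a generating function.

\section{Related problems}

The unweighted problem is still open.

\begin{problem}[Pak~\cite{Pak}]
Can the partitions of $N$ into Fibonacci numbers, or into Mersenne numbers, be counted in time polynomial in $\log N$?
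\end{problem}

\begin{remark}\label{rem:binary}
The answer is positive for any set of parts that can be recognized in polynomial time and in which each part divides the next; see~\cite{Pak}. For the parts $1,2,4,\dots$, even the weighted problem can be solved in time $(DL)^{O(1)}$ by the Graeffe step that Bostan and Mori~\cite{BM} use for linear recurrences. Indeed, if the first factor is $P(x)/(1-x)^\mu$, multiply its numerator and denominator by $(1+x)^\mu$. Keep the even or the odd part of the new numerator, according to the parity of $N$. Then replace $x^2$ by $x$, merge the first two factors, and repeat. All degrees remain $O(DL)$.
\end{remark}

\begin{remark}
Partitions into \emph{distinct} Fibonacci numbers are much better understood; see Robbins~\cite{Robbins}. For partitions with repetitions, Coons, Kristensen and Laursen~\cite{CKL} found an asymptotic formula. Barvinok's algorithm~\cite{Barvinok} counts partitions in polynomial time when the number of allowed parts is fixed, whereas here this number grows like $\log N$.
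\end{remark}

\begin{remark}
Splitting a partition function according to roots of unity goes back to Sylvester's waves. Reducing a rational function modulo one of its binomial factors, and then trading the poles of that factor for the remaining ones, is the basic step of Xin's Euclid-style algorithm~\cite{Xin15}. Our folds are a version of that step, and the auxiliary variables of Section~\ref{sec:packed} play the role of his iterated Laurent series~\cite{Xin04}. Our contribution is to show that, for the two sequences at hand, the resulting terms can be merged.
\end{remark}

\begin{problem}
Is it NP-hard to count partitions into a given subset of the Fibonacci numbers, with no weights? Is there a formula of type (W4) for partitions into the terms of a linear recurrence of higher order?
\end{problem}

\section{Folding rational functions at roots of unity}\label{sec:fold}

For $m\ge1$ and $k\ge0$, we set $\pi_m(k)=0$ if $m\mid k$. Otherwise $\pi_m(k)$ is the distance from $k$ to $2m\ZZ$ in the Fibonacci case, and the remainder of $k$ modulo $m$ in the Mersenne case. Thus $\pi_m(k)\le\min(k,m-1)$, and $\pi_m(k)=k$ for $k<m$.

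\begin{lemma}\label{lem:reduce}
We have $a_k=q\,a_m+\epsilon\,a_{\pi_m(k)}$ for some $q\in\ZZ$ and $\epsilon=\pm1$.
\end{lemma}

\begin{proof}
In the Mersenne case, use $a_{m+i}=2^ia_m+a_i$. In the Fibonacci case, the identities
\[
F_{m+i}+(-1)^iF_{m-i}=F_m(F_{i-1}+F_{i+1}),\qquad F_{-i}=(-1)^{i+1}F_i\qquad(i\in\ZZ)
\]
show that the reflections $k\mapsto2m-k$ and $k\mapsto-k$ preserve $F_k$ modulo $F_m$ up to sign. They carry $k$ to its distance from $2m\ZZ$. This distance is $0$ or $m$ when $m\mid k$.
\end{proof}

We fix such $q$ and $\epsilon$ for each pair $(k,m)$, taking $q=0$ and $\epsilon=1$ when $k<m$.

\begin{definition}[\emph{Labels, expressions}]
The set of \emph{labels} is
\[
\cN=\{\pm a_k+j:\ 0\le k\le L,\ |j|\le L+1\}\cup\{n\in\ZZ:|n|\le3L+3\}.
\]
It has $O(L^2)$ elements. An \emph{expression} is a linear combination of formal products $x^nP$, where $n\in\cN$ and $P\in\QQ[w_1,\dots,w_L]$. It represents the rational function of $x$ obtained by setting
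\[
w_k=\frac1{1-x^{a_k}}.
\]
Note that $w_k=1$ at $x=0$, and $w_k=0$ at $x=\infty$. We define a linear functional on expressions by $\ev(x^nP)=P(1,\dots,1)$ if $n=0$, and $\ev(x^nP)=0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:label}
For $n\in\cN$ and $1\le m\le L$, one can find $n'\in\cN$ such that $n'\equiv n\pmod{a_m}$ and $|n'|<a_m$.
\end{lemma}

\begin{proof}
If $a_m\le3L+3$, take the least nonnegative residue. Otherwise $m\ge3$, so $a_{m-1}\le\frac23a_m$. If $|n|\le3L+3$, take $n'=n$. If not, then $n=\pm a_k+j$, and we take $n'=\pm\epsilon a_{\pi_m(k)}+j$. In this case $|n'|\le a_{m-1}+L+1<a_m$.
\end{proof}

We fix one such $n'$ for each pair $(n,m)$.

\begin{definition}[\emph{Ranks, residue sums}]
A root of unity $\zeta$ has \emph{rank} $m$ if $m$ is the least positive integer with $\zeta^{a_m}=1$. For an expression $f$, let
\[
\Lambda_m(f)=-\sum_{\zeta\text{ of rank }m}\operatorname*{Res}_{x=\zeta}\frac{f(x)\,dx}{x},
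\qquad S_m(f)=\sum_{1\le j<m}\Lambda_j(f).
\]
\end{definition}

Write $\CT_0$ and $\CT_\infty$ for the constant terms of the Laurent expansions at $0$ and at $\infty$. If $f$ involves only $w_1,\dots,w_m$, then the residue theorem gives
\begin{equation}\label{eq:residue}
S_{m+1}(f)=\CT_0f-\CT_\infty f.
\end{equation}

We next expand an expression in powers of $t=1-x^{a_m}$. Let $\sigma_m$ be the ring homomorphism from $\QQ[w_1,\dots,w_L]$ to the Laurent series in $t$ over $\QQ[w_1,\dots,w_{m-1}]$ defined as follows. With $j=\pi_m(k)$ and $q,\epsilon$ as in Lemma~\ref{lem:reduce}, put
\[
\sigma_m(w_k)=
\begin{cases}
\dfrac1{1-(1-t)^q}&\text{if }j=0,\\[3mm]
\dfrac{v}{1+\bigl(1-(1-t)^q\bigr)(v-1)}&\text{if }j>0,
\end{cases}
\qquad
v=\begin{cases}w_j&\text{if }\epsilon=1,\\1-w_j&\text{if }\epsilon=-1.\end{cases}
\]
In both cases, this is $1/(1-(1-t)^qx^{\epsilon a_j})$ rewritten in terms of $w_j$. In particular, $\sigma_m(w_k)=w_k$ for $k<m$. We will need the following degree bound:
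\begin{equation}\label{eq:degree}
\parbox{0.82\textwidth}{if $\deg P\le d$, then $t^d\sigma_m(P)$ is a power series in $t$ in which the coefficient of $t^c$ has degree at most $c$.}
\end{equation}
It holds because the series with this property form a ring containing $t$ and all $t\sigma_m(w_k)$.

\begin{definition}[\emph{Folds}]\label{def:fold}
Let $1\le m\le L$ and $n\in\cN$. Write $n=q_0a_m+n'$, with $n'$ as in Lemma~\ref{lem:label}. Let $\kappa=1$ if $n'<0$, and $\kappa=0$ otherwise. The \emph{fold} $\Phi_m$ is the linear map on expressions given by
\[
\Phi_m(x^nP)=x^{n'}\sum_{i\ge1}(w_m^i-\kappa)\cdot[t^{-i}]\bigl((1-t)^{q_0}\sigma_m(P)\bigr).
\]
\end{definition}

The expression $\Phi_mf$ involves only $w_1,\dots,w_m$. By~\eqref{eq:degree}, the fold does not increase the degree in the $w$'s. It commutes with multiplication by polynomials in $w_1,\dots,w_{m-1}$.

\begin{lemma}\label{lem:fold}
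For every expression $f$, we have $\Lambda_m(f)=\ev(\Phi_mf)-S_m(\Phi_mf)$.
\end{lemma}

\begin{proof}
We may assume that $f=x^nP$. Let $\zeta$ have rank $m$. Then $\zeta^{a_j}\ne1$ for $1\le j<m$. Hence $x^{n'}(1-t)^{q_0}\sigma_m(P)$ is the Laurent expansion in $t$ of a function of $(x,t)$ which, after multiplication by a power of $t$, is holomorphic near $(\zeta,0)$. Setting $t=1-x^{a_m}=1/w_m$ in this function gives $f$. So $f-\Phi_mf$ is holomorphic at $\zeta$, and $\Lambda_m(f)=\Lambda_m(\Phi_mf)$.

In view of~\eqref{eq:residue}, it remains to check that $\CT_0\Phi_mf-\CT_\infty\Phi_mf=\ev(\Phi_mf)$. Recall that $|n'|<a_m$.
\begin{itemize}
\item If $n'>0$, then $\Phi_mf$ is a multiple of $x^{n'}w_m$ by a polynomial in the $w$'s. So it vanishes at $0$ and at $\infty$.
\item If $n'<0$, then it is such a multiple of $x^{n'}(w_m-1)=x^{n'+a_m}w_m$, with the same conclusion.
\item If $n'=0$, then it vanishes at $\infty$, and its value at $0$ is $\ev(\Phi_mf)$.\qedhere
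\end{itemize}
\end{proof}

Iterating Lemma~\ref{lem:fold}, we obtain
\begin{equation}\label{eq:alternating}
\CT_0f-\CT_\infty f=\sum_{p\ge1}\ \sum_{L\ge m_1>\dots>m_p\ge1}(-1)^{p-1}\ev(\Phi_{m_p}\cdots\Phi_{m_1}f).
\end{equation}

\begin{example}
In the Mersenne case, let $f=x^{-3}w_1w_2$. Then $\CT_\infty f=0$, while $\CT_0f$ counts the partitions of $3$ into parts $1$ and $3$. We have $\Phi_mf=0$ for $m\ge3$, and
\[
\Phi_2f=w_1w_2,\qquad\Phi_1f=\tfrac13w_1^2+\tfrac43w_1,\qquad\Phi_1\Phi_2f=\tfrac13w_1^2+\tfrac13w_1.
\]
Formula~\eqref{eq:alternating} gives $1+\frac53-\frac23=2$.
\end{example}

\section{Folds of products of local factors}\label{sec:packed}

In this section, we evaluate~\eqref{eq:alternating} without listing its terms. We fix a degree bound $d\ge1$ and set $r=\lceil\sqrt L\rceil$.

\begin{definition}[\emph{Local sets, local polynomials}]
A set of nonnegative integers is \emph{local} if any two of its elements that exceed $r$ differ by at most $r$. A polynomial is \emph{local} if the indices of the variables $w_j$ occurring in it form a local set.
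\end{definition}

\begin{lemma}\label{lem:local}
The map $\pi_m$ sends local sets to local sets. It sends the nonnegative integers in $[0,r]\cup[m-r,m+r]$ into $[0,r]\cup[m-r,m]$.
\end{lemma}

\begin{proof}
Since $\pi_m(k)\le k$, the interval $[0,r]$ is mapped into itself. Suppose that $k<k'\le k+r$ and that both images exceed $r$. In the Fibonacci case, the images differ by at most $k'-k$, since distance to $2m\ZZ$ is $1$-Lipschitz. In the Mersenne case, there is no multiple of $m$ in $(k,k']$, so they differ by exactly $k'-k$. This proves the first claim.

For the second claim, indices below $m$ are fixed. For $0\le i\le r$, the index $\pi_m(m+i)$ is zero or at least $m-i$ in the Fibonacci case, and at most $i$ in the Mersenne case.
\end{proof}

A fold does not preserve products, because it extracts coefficients. We get around this by postponing the extraction.

\begin{definition}[\emph{Packed expressions}]
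Let $\cR_s$ be the subring of
\[
\QQ[u_0,\dots,u_s,w_1,\dots,w_L]/(u_0^{d+1},\dots,u_s^{d+1})
\]
spanned by the monomials whose total degree in the $w$'s is at most their degree in $u_s$. A \emph{packed expression} of \emph{depth} $s$ is a label $n$ together with a list of local \emph{factors} $Q_1,\dots,Q_b\in\cR_s$. It stands for the expression
\[
x^n\cdot[u_0^d\cdots u_s^d]\,Q_1\cdots Q_b.
\]
It has \emph{level} $m$ if its factors involve no $w_j$ with $j>m$.
\end{definition}

Each factor is stored by its coefficients, of which there are at most $(d+1)^{s+2r+2}$. Below we always have $s\le r$ and $b=O(r)$. So a packed expression has size $(dL)^{O(r)}$. Its image under $\ev$ can be computed in that many operations, by setting all $w_j=1$ in each factor before multiplying.

The first of our two lemmas applies to any fold, at the price of increasing the depth.

\begin{lemma}\label{lem:long}
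If $f$ is packed of depth $s$, then $\Phi_mf$ is packed of depth $s+1$ and level $m$, with one more factor. It can be computed in $(dL)^{O(r+s)}$ arithmetic operations.
\end{lemma}

\begin{proof}
Write $t=u_{s+1}$ and $f=x^nP$. By~\eqref{eq:degree}, the substitution $u_s\mapsto u_st$, $w_k\mapsto\sigma_m(w_k)$, followed by truncation modulo $t^{d+1}$, is a ring homomorphism $\cR_s\to\cR_{s+1}$. Apply it to every factor. The images are local by Lemma~\ref{lem:local}. The coefficient of $u_0^d\cdots u_s^d$ in their product is $t^d\sigma_m(P)$ modulo $t^{d+1}$. Now append the local factor
\[
(1-t)^{q_0}\sum_{i=1}^dt^i(w_m^i-\kappa)\in\cR_{s+1},
\]
and replace the label by $n'$. Extracting the coefficient of $t^d$ gives the formula in Definition~\ref{def:fold}.
\end{proof}

The second lemma treats all sequences of short steps at once, and does not increase the depth.

\begin{lemma}\label{lem:short}
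Let $f$ be packed of depth $s$ and level $m_0\le L+1$. Define $g_{m_0}=f$ and
\[
g_m=-\sum_{m<m'\le\min(m+r,m_0)}\Phi_m\,g_{m'}\qquad(1\le m<m_0).
\]
Then each $g_m$ is a sum of at most $|\cN|$ packed expressions of depth $s$, each with at most one more factor than $f$. They can be computed in $(dL)^{O(r+s)}$ arithmetic operations. Moreover,
\begin{equation}\label{eq:short}
S_{m_0}(f)=-\sum_{m<m_0}\ev(g_m)+\sum_{m\le m_0}\ \sum_{1\le j<m-r}\Lambda_j(g_m).
\end{equation}
\end{lemma}

\begin{proof}
Call a factor of $f$ \emph{$m$-low} if it involves no $w_j$ with $j\ge m$. We claim that for $m<m_0$ and each label $n$, the part of $g_m$ with label $n$ is packed, with the following factors:
\begin{itemize}
\item the $m$-low factors of $f$;
\item one further factor $H_{m,n}$, whose indices are at most $m$ and lie in $[1,r]\cup[m-r,m]$.
\end{itemize}

We use downward induction on $m$. Consider one packed summand of $g_{m'}$, where $m<m'\le m+r$. Its factors include all $m$-low factors of $f$. Let $H$ be the product of its other factors. Each of these is either some $H_{m',n}$, or a factor of $f$ whose largest index lies in $[m,m']$. By locality, the indices of $H$ lie in $[1,r]\cup[m-r,m+r]$.

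Extend $\Phi_m$ linearly over $\QQ[u_0,\dots,u_s]$. It commutes with multiplication by the $m$-low factors, so it suffices to apply it to $x^nH$. The result has the form $x^{n'}H'$ with $H'\in\cR_s$, since folds do not increase degrees. By Lemma~\ref{lem:local}, the indices of $H'$ are at most $m$ and lie in $[1,r]\cup[m-r,m]$. All summands obtained in this way have the same $m$-low factors. So those with a common label can be added by adding their factors $H'$. This proves the claim. Every polynomial formed along the way involves $O(r)$ of the variables $w_j$, which gives the operation count.

To prove~\eqref{eq:short}, write $S_m(g_m)=\sum_{j<m}\Lambda_j(g_m)$, apply Lemma~\ref{lem:fold} to the terms with $j\ge m-r$, and sum over $m\le m_0$. By the definition of $g_j$, we get
\[
\sum_{m\le m_0}S_m(g_m)=\sum_{j<m_0}\bigl(S_j(g_j)-\ev(g_j)\bigr)+\sum_{m\le m_0}\ \sum_{1\le j<m-r}\Lambda_j(g_m).
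\]
Now cancel the terms $S_j(g_j)$.
\end{proof}

\begin{corollary}\label{cor:packed}
Let $f$ be packed of depth $0$, with at most $r$ factors whose coefficients are integers of bit length at most $B$. Then $\CT_0f-\CT_\infty f$ can be computed in time $(dL)^{O(r)}B^{O(1)}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:residue}, we need $S_{L+1}(f)$. We compute $S_{m_0}$ of a packed expression of level $m_0$ recursively, using~\eqref{eq:short}. For each packed summand $g$ of $g_m$ and each $j<m-r$, we have
\[
\Lambda_j(g)=\ev(\Phi_jg)-S_j(\Phi_jg),
\]
and $\Phi_jg$ is packed of level $j$ by Lemma~\ref{lem:long}. Thus one call makes $O(L^4)$ recursive calls. Each of them lowers the level by more than $r$, raises the depth by one, and adds at most two factors. The recursion therefore has height at most $r$, and uses $(dL)^{O(r)}$ arithmetic operations in total.

It remains to bound the numbers involved. We apply two kinds of linear maps to factors: the folds, and the homomorphisms of Lemma~\ref{lem:long}. In the monomial basis, each has $\ell_1$ operator norm $2^{(dL)^{O(1)}}$. Denominators arise only from the series $t/(1-(1-t)^q)$ with $q=a_k/a_m$, so all matrix entries lie in $(a_1\cdots a_L)^{-2d}\ZZ$. Every factor we compute is a sum of at most $2^L$ contributions, one for each sequence of folds. Each contribution is built from $O(r)$ original or appended factors, each used once, by multiplications and $O(rL)$ applications of these maps. Since $\ell_1$ norms are submultiplicative, all numerators and a common denominator have bit length $(dLB)^{O(1)}$.
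\end{proof}

\section{Proof of the main theorem}\label{sec:proof-main}

We reduce~\eqref{eq:problem} to Corollary~\ref{cor:packed}, with $d=\nu L$. The idea is to absorb the numerator into the variables $w_k$ by means of the identity
\begin{equation}\label{eq:absorb}
x^{\delta a_k}w_k=w_k-\delta\qquad(\delta\in\{0,1\}).
\end{equation}

\begin{definition}[\emph{Codes}]
A \emph{code} is a tuple $(j,\delta_1,\dots,\delta_L)$ with $\delta_k\in\{0,1\}$ such that
\begin{itemize}
\item in the Fibonacci case, $j=\delta_1=0$ and $\delta_k\delta_{k+1}=0$ for all $k<L$;
\item in the Mersenne case, $j-\sum_k\delta_k\in\{0,1\}$.
\end{itemize}
Its \emph{value} is $j+\sum_k\delta_ka_k$.
\end{definition}

Codes are Zeckendorf expansions~\cite{Zeckendorf} in the first case and binary expansions in the second. Hence different codes have different values, and every integer in $[0,a_L]$ is the value of a code. Note that $0\le j\le L+1<a_L$.

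Let $(j^0,\delta^0_1,\dots,\delta^0_L)$ be the code of $a_L-N$, and write $P_k=\sum_cp_{k,c}z^c$. Then~\eqref{eq:problem} equals
\[
\sum_{c_1,\dots,c_L}\Bigl(\prod_kp_{k,c_k}\Bigr)\CT_0\Bigl(x^{v-a_L}\prod_kw_k^\nu\Bigr),
\qquad v=j^0+\sum_k(\delta^0_k+c_k)a_k.
\]
The terms with $v>a_L$ vanish. So we may restrict the sum to the terms for which $v$ has a code. By~\eqref{eq:absorb}, the desired number is $\CT_0f$, where
\begin{equation}\label{eq:normal}
f=\sum x^{j-a_L}\prod_{k=1}^Lp_{k,c_k}(w_k-\delta_k)w_k^{\nu-1}.
\end{equation}
Here the sum runs over all $(c_1,\dots,c_L)$ and all codes $(j,\delta_1,\dots,\delta_L)$ satisfying
\begin{equation}\label{eq:balance}
j^0-j+\sum_{k=1}^Le_ka_k=0,\qquad e_k=\delta_k^0+c_k-\delta_k.
\end{equation}
Each exponent $j-a_L$ is a negative label, so $\CT_\infty f=0$.

\begin{lemma}\label{lem:carry}
If~\eqref{eq:balance} holds, then for each $b\le L$, the partial sum $\Gamma_b=j^0-j+\sum_{k\le b}e_ka_k$ has the form $\alpha a_b+\beta a_{b+1}$ with integers $\alpha,\beta=O(DL)$.
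\end{lemma}

\begin{proof}
We have $a_k=(\xi^k-\eta^k)/(\xi-\eta)$, where $\xi,\eta$ are the roots of $X^2-X-1$ or of $X^2-3X+2$, and $|\eta|\le1<\xi$. Reducing $-\sum_{k>b}e_kX^{k-b}$ modulo this quadratic gives a polynomial $\alpha+\beta X$ with integer coefficients. By~\eqref{eq:balance},
\[
\Gamma_b=-\sum_{k>b}e_ka_k=\alpha a_b+\beta a_{b+1}=\frac{(\alpha+\beta\xi)\xi^b-(\alpha+\beta\eta)\eta^b}{\xi-\eta}.
\]
Since $|e_k|\le D+1$ and $|\eta|\le1$, we have $\alpha+\beta\eta=O(DL)$. The definition of $\Gamma_b$ gives $\Gamma_b=O(D\xi^b+L)$. Hence $\alpha+\beta\xi=O(DL)$ as well, and the claim follows.
\end{proof}

Cut $\{1,\dots,L\}$ into at most $r$ intervals of at most $r$ elements each. Group the terms of~\eqref{eq:normal} according to $j$ and to the values of
\[
\delta_b,\qquad\delta_1+\dots+\delta_b,\qquad\Gamma_b
\]
at the right endpoint $b$ of every interval. By Lemma~\ref{lem:carry}, there are $(DL)^{O(r)}$ groups, and they can be listed.

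Within a group, the remaining conditions on the $c_k$ and $\delta_k$ are independent for different intervals. So the sum over the group is $x^{j-a_L}$ times a product of polynomials, one for each interval $I$. The polynomial for $I$ is local and has degree at most $\nu|I|$. It can be found by trying all $(2D+2)^{|I|}$ choices of the $c_k$ and $\delta_k$ with $k\in I$. Multiplying it by $u_0^{\nu|I|}$, for each $I$, turns the group into a packed expression of depth $0$ with $B=(DL)^{O(1)}$.

We now apply Corollary~\ref{cor:packed} to each group and add the results. The total time is $(DL)^{O(\sqrt L)}$.\qed

\section{Palindromes in partial words}\label{sec:words}

In this section, we carry out the combinatorial part of the proof of Theorem~\ref{th:lower}.

\begin{definition}[\emph{Templates, radii, scores}]
A \emph{template} assigns $0$, $1$ or a wildcard to each odd integer, with only finitely many entries other than $0$. A \emph{completion} $s=(s_j)$ replaces each wildcard by $0$ or $1$. The \emph{radius} $\rho_s(c)$ at an even integer $c$ is the least odd $t>0$ such that $s_{c+t}\ne s_{c-t}$. Given a finite set $C$ of even integers, called \emph{centers}, we put $\score(s)=\sum_{c\in C}\rho_s(c)$.
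\end{definition}

Consider a graph with vertices $1,\dots,n$ and edge set $E$. Let
\[
\ell=10^4(n+|E|),\qquad p_i=(i+1)\ell,\qquad C=\{p_i+2b:\ 1\le i\le n,\ -2\le b\le2\}.
\]
For $0\le i\le n$ and odd $\tau\in(0,\ell)$, we write $s(i,\tau)$ for the letter at $p_i+\tau$ if $i$ is even, and at $p_{i+1}-\tau$ if $i$ is odd. Then
\begin{equation}\label{eq:mirror}
\text{reflection in $p_i+2b$ sends position $(i-1,\tau)$ to position $(i,\tau+(-1)^i4b)$.}
\end{equation}
Choose odd numbers $\tau_0$ and $\tau_g$ $(g\in E)$ in $[0.4\ell,0.6\ell]$, pairwise at least $40$ apart. Let $\lambda_i=21$ if $i\equiv0,1\pmod4$, and $\lambda_i=41$ otherwise. Note that $\lambda_{i-1}\ne\lambda_{i+1}$.

We define a template as follows; all entries not mentioned are $0$.
\begin{itemize}
\item For $1\le i\le n+1$, the letter at $p_i-\lambda_i$ is $1$.
\item For $1\le i\le n$ and $-2\le b\le2$, there is a wildcard at $p_i+\lambda_i+4b$.
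\item All positions $(i,\tau)$ with $\ell/3<\tau<2\ell/3$ are wildcards, except that we prescribe
\begin{align*}
&s(0,\tau_0)=1,\qquad s(i,\tau_0+4b)=0&&(1\le i\le n,\ b\in\{-2,-1,3,4\}),\\
&s(u,\tau_g)=1,\qquad s(v,\tau_g)=0&&(g=\{u,v\}\in E,\ u<v).
\end{align*}
\end{itemize}

\begin{lemma}\label{lem:words}
Let $R=n(\ell-53)$.
\begin{enumerate}
\item For every completion $s$ and every $c\in C$, we have $\rho_s(c)<\ell$.
\item If the graph is $3$-colorable, then some completion has score at least $R$.
\item Otherwise, every completion has score at most $R-2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reflection in $c=p_i+2b$ sends the letter $1$ at $p_{i+1}-\lambda_{i+1}$ to the position $p_{i-1}+\lambda_{i+1}+4b$. This position holds a $0$, because $|\lambda_{i-1}-\lambda_{i+1}|=20$.

(2) Let $\gamma_1,\dots,\gamma_n\in\{0,1,2\}$ be a proper coloring. Put $\gamma_0=0$ and $b_i=(-1)^i(\gamma_i-\gamma_{i-1})$. Write $1$ at the positions $p_i+\lambda_i+4b_i$ for $1\le i\le n$. For $0\le i\le n$, also write $1$ at the positions
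\[
(i,\tau_0+4\gamma_i)\qquad\text{and}\qquad(i,\tau_g+4(\gamma_i-\gamma_u))\quad(g=\{u,v\}\in E,\ u<v).
\]
Set the other wildcards to $0$. This agrees with the template because the coloring is proper. By~\eqref{eq:mirror}, the resulting word is symmetric about $p_i+2b_i$ until one reaches a letter $1$ near $p_{i\pm1}$. Hence $\rho_s(p_i+2b_i)\ge\ell-53$ for each $i$.

(3) Suppose that $\rho_s(p_i+2b)>45$. Comparing the two sides of this center, we see that $s_{p_i+\lambda_i+4b}=1$ and that $s_{p_i+\lambda_i+4b'}=0$ for $-2\le b'<b$. So at most one of the five centers near $p_i$ has radius greater than $45$.

Now suppose that for every $i$, some center $p_i+2b_i$ has radius greater than $0.7\ell$. Put $\gamma_0=0$ and $\gamma_i=\gamma_{i-1}+(-1)^ib_i$. By~\eqref{eq:mirror} and induction on $i$, we have $s(i,\tau_0+4\gamma_i)=1$ and $\gamma_i\in\{0,1,2\}$. Indeed, $\gamma_{i-1}\in\{0,1,2\}$ gives $-2\le\gamma_i\le4$, and the template excludes the other four values. For an edge $g=\{u,v\}$ with $u<v$, the same reflections carry the letter $s(u,\tau_g)=1$ to
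\[
s(v,\tau_g+4(\gamma_v-\gamma_u))=1.
\]
As $s(v,\tau_g)=0$, we get $\gamma_u\ne\gamma_v$. Thus the graph is $3$-colorable.

If the graph is not $3$-colorable, it follows that for some $i$, all five radii are at most $0.7\ell$. Together with (1), this gives $\score(s)\le n(\ell+180)-0.3\ell\le R-2n$.
\end{proof}

\section{Proof of the lower bound}\label{sec:proof-lower}

We keep the notation of Section~\ref{sec:words}, and assume that the graph is large. We write $\phi=(1+\sqrt5)/2$ and $\ee(\theta)=\exp(2\pi\mathrm i\theta)$, and denote by $\|\cdot\|$ the distance to the nearest integer. Let $M=5(n+3)\ell$. To each completion $s$, we associate the point
\[
\theta_s=\sum_js_j\phi^{-5j},\qquad0\le\theta_s<\phi^{-5\ell}.
\]
This is the familiar coding by homoclinic points of a toral automorphism, cf.~\cite{LS}; we verify directly what we need. Binet's formula gives, for $k\ge1$,
\begin{equation}\label{eq:binet}
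F_k\theta_s\equiv\frac1{\sqrt5}\sum_js_jh(k-5j)-\frac{(-1)^k\phi^{-k}\theta_s}{\sqrt5}\pmod1,
\end{equation}
where $h(i)=\phi^{i}$ for $i\le0$, and $h(i)=(-1)^i\phi^{-i}$ for $i>0$.

\begin{definition}[\emph{Target sets}]
For $1\le k\le M$, we define $X_k\subset\RR/\ZZ$ as follows. If $k=5j$ with $j$ odd, then $X_k$ is the union of the arcs $b/\sqrt5+[0,0.008]$ over the letters $b$ that the template allows at $j$. Otherwise, $X_k$ is the arc from the sum of the negative terms to the sum of the positive terms of the series $\sum_{j\text{ odd}}h(k-5j)/\sqrt5$. We denote by $G$ the set of $\theta\in\RR/\ZZ$ such that $\|\theta-\theta_s\|\le1/(3F_M)$ for some completion $s$.
\end{definition}

In the second case, $X_k$ depends only on $k$ modulo $10$, and its length is at most
\[
\frac{\phi^{-1}+\phi^{-9}}{\sqrt5\,(1-\phi^{-10})}<0.285.
\]
In particular, the sets $X_k$ belong to a finite list that does not depend on the graph.

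\begin{lemma}\label{lem:dictionary}
\leavevmode
\begin{enumerate}
\item If $\|\theta-\theta_s\|\le1/(200F_M)$, then $F_k\theta$ is within $0.01$ of $X_k$ for all $k\le M$.
\item If $F_k\theta$ is within $0.02$ of $X_k$ for all $k\le M$, then $\theta\in G$.
\item If $\|\theta-\theta_s\|\le1/(3F_M)$ and $c\in C$, then
\[
2\phi^{-5\rho_s(c)}\le|1-\ee(F_{5c}\theta)|\le3\phi^{-5\rho_s(c)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2\phi^{-10}/(\sqrt5(1-\phi^{-10}))<0.008$. So by~\eqref{eq:binet}, the point $F_k\theta_s$ is within $0.001$ of $X_k$. When $k=5j$ with $j$ odd, it is within $0.001$ of the arc for the letter $s_j$. This gives (1).

For (2), choose each letter $s_j$ with $0<5j\le M$ according to the arc near which $F_{5j}\theta$ lies. This determines a completion $s$. We have $\|F_k(\theta-\theta_s)\|\le0.285+0.021<\frac13$ for all $k\le M$. Let $\omega$ be the representative of $\theta-\theta_s$ with $|\omega|<\frac13$. If $|F_{k-1}\omega|$ and $|F_k\omega|$ are less than $\frac13$, then $|F_{k+1}\omega|<\frac23$. For $k<M$, this forces $|F_{k+1}\omega|<\frac13$. By induction, $|F_M\omega|<\frac13$.

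For (3), take $k=5c$ in~\eqref{eq:binet}. The sum there becomes
\[
\sum_{t>0\text{ odd}}(s_{c+t}-s_{c-t})\phi^{-5t}.
\]
Its absolute value is $\phi^{-5\rho_s(c)}$, up to a relative error less than $0.009$. The last term in~\eqref{eq:binet} and the quantity $F_k\|\theta-\theta_s\|$ are both $O(\phi^{-10\ell})$, whereas $\rho_s(c)<\ell$. Hence $\|F_k\theta\|=\phi^{-5\rho_s(c)}/\sqrt5$ up to a relative error less than $0.01$. In particular, $\|F_k\theta\|<0.041$. Now use $|1-\ee(y)|=2\sin(\pi\|y\|)$.
\end{proof}

We next build polynomials that test the conditions of Lemma~\ref{lem:dictionary}. By the Weierstrass theorem, there are Laurent polynomials $\chi_k$ over $\QQ(\mathrm i)$, taken from a fixed finite list, which have values in $[0,1]$ on the unit circle and satisfy
\begin{itemize}
\item $\chi_k(\ee(y))\ge0.9$ if $y$ is within $0.01$ of $X_k$;
\item $\chi_k(\ee(y))\le0.1$ if $y$ is not within $0.02$ of $X_k$.
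\end{itemize}
We amplify them by a majority vote. With $T=M^5$, let
\[
\psi_k=\sum_{T/2<i\le T}\binom Ti\chi_k^i(1-\chi_k)^{T-i}.
\]
On the unit circle, $0\le\psi_k\le1$. Moreover, $\psi_k\ge1-(3/4)^T$ wherever $\chi_k\ge0.9$. Define
\[
W(x)=\prod_{k=1}^M\psi_k(x^{F_k})\ \prod_{c\in C}\Bigl(\frac{-x^{F_{5c}}}{(1-x^{F_{5c}})^2}\Bigr)^{M}.
\]

\begin{lemma}\label{lem:gap}
Let $U=2^{-10nM}\phi^{10M(R-2n)}$. If the graph is $3$-colorable, then $|\CT_0W|\ge10U$. Otherwise $|\CT_0W|\le2U$.
\end{lemma}

\begin{proof}
Note that $U\ge1$. We first estimate
\[
I=\int_GW(\ee(\theta))\,d\theta.
\]
For $|z|=1$, we have $-z/(1-z)^2=|1-z|^{-2}$. So the integrand is nonnegative. There are $5n$ centers. By Lemma~\ref{lem:dictionary}(3), within distance $1/(3F_M)$ of $\theta_s$, the product over $C$ lies between
\[
3^{-10nM}\phi^{10M\score(s)}\qquad\text{and}\qquad2^{-10nM}\phi^{10M\score(s)}.
\]
If the graph is not $3$-colorable, then $I\le U$ by Lemma~\ref{lem:words}. If it is, take a completion $s$ of score at least $R$. By Lemma~\ref{lem:dictionary}(1), the product of the $\psi_k$ is at least $\frac12$ on an arc of length $1/(100F_M)$ centered at $\theta_s$. Since $\frac23\phi^2>\phi$, we get
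\[
I\ge\frac{3^{-10nM}\phi^{10MR}}{200F_M}=\frac{(\frac23\phi^2)^{10nM}}{200F_M}\,U\ge11U.
\]

It remains to show that $|\CT_0W-I|\le1$. Let $\varrho=1-2^{-M^3}$. By Cauchy's formula,
\[
\CT_0W=\int_0^1W(\varrho\,\ee(\theta))\,d\theta.
\]
Each $\psi_k$ has exponents $O(M^5)$ and is bounded by $1$ on the unit circle, so its coefficients have absolute value at most $1$. For $\varrho\le|x|\le1$, it follows that the radial derivative of $\psi_k(x^{F_k})$ is $O(M^{10}F_M)$. In particular, any product of distinct factors $\psi_k(x^{F_k})$ has absolute value at most $2$ there.

Suppose that $\theta\notin G$, and let $x=\varrho\,\ee(\theta)$. By Lemma~\ref{lem:dictionary}(2), there is a $k$ with $\chi_k(\ee(F_k\theta))\le0.1$. Then $|\chi_k(x^{F_k})|\le0.11$ and $|1-\chi_k(x^{F_k})|\le1.01$, so $|\psi_k(x^{F_k})|\le(3/4)^T$. Also $|1-x^{F_{5c}}|\ge1-\varrho$ for each $c$. Since $10n\le M/5000$, we conclude that
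\[
|W(x)|\le2\,(3/4)^{M^5}\,2^{10nM^4}\le1.
\]

Suppose that $\theta\in G$. On the radial segment from $\varrho\,\ee(\theta)$ to $\ee(\theta)$, we have $|1-x^{F_{5c}}|\ge\phi^{-5\ell}$, by Lemmas~\ref{lem:dictionary}(3) and~\ref{lem:words}(1). So the derivative of $W$ on this segment is at most $2^{O(M^2)}$. Consequently
\[
|W(\varrho\,\ee(\theta))-W(\ee(\theta))|\le2^{O(M^2)-M^3}\le1.
\]
Integrating these two estimates completes the proof.
\end{proof}

To prove Theorem~\ref{th:lower}, we express $\CT_0W$ through the weighted partition problem. Choose $K=O(M^5)$ such that all $z^K\psi_k(z)$ are polynomials. Put $N=K(F_1+\dots+F_M)$ and $\nu=2M$, and choose $L=M+O(\log M)$ with $F_L>N$. Let
\[
P_k(z)=\begin{cases}
z^K\psi_k(z)(-z)^M&\text{if $k=5c$ with $c\in C$},\\
z^K\psi_k(z)(1-z)^{2M}&\text{for all other $k\le M$},\\
(1-z)^{2M}&\text{if $M<k\le L$}.
\end{cases}
\]
Then $\CT_0W$ is the coefficient~\eqref{eq:problem}. After clearing denominators, we have $P_k=P_k'+\mathrm iP_k''$, where $P_k',P_k''\in\ZZ[z]$ have degrees and bit lengths $O(L^5)$.

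Replace each $P_k$ by $P_k'+yP_k''+y'$, where $y,y'$ are parameters. Then~\eqref{eq:problem} becomes a polynomial of degree at most $L$ in $(y,y')$, and we need its value at $(\mathrm i,0)$. We interpolate it from an $(L+1)\times(L+1)$ grid of integer points. In this grid, we take $0\le y\le L$, and we take $y'$ larger than the $\ell_1$ norm of the coefficients of every $P_k'+yP_k''$. The coefficients of $(1-z)^{-\nu}$ are positive and nondecreasing, so all weights in these instances are nonnegative. They also satisfy $D\le L^6$.

By Lemma~\ref{lem:gap}, we have reduced $3$-colorability in polynomial time to instances with
\[
L=O\bigl((n+|E|)^2\bigr).
\]
This proves NP-hardness. Under the Exponential Time Hypothesis, $3$-colorability cannot be decided in time $2^{o(n+|E|)}$, by a theorem of Impagliazzo, Paturi and Zane~\cite{IPZ}. The second assertion of Theorem~\ref{th:lower} follows.\qed

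\end{document}
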